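\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dft}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{num}[thm]{}

\def\Bb{{\mathcal B}}
\def\Cc{{\mathcal C}}
\def\Dd{{\mathcal D}}
\def\Rr{{\mathcal R}}
\def\Ss{{\mathcal S}}
\def\Xx{{\mathcal X}}
\def\Yy{{\mathcal Y}}
\def\MM{{\mathbb M}}
\def\tL{\widetilde{L}}
\def\tchi{\widetilde{\chi}}
\def\St{{\rm St}}
\def\tSt{\widetilde{\rm St}}
\def\ind{{\rm Ind}}

\begin{document}

\title[Fixed point sets and vertices]{On fixed point sets and vertices for the complex of centric radical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dd(G)$ be the complex of $p$-centric $p$-radical subgroups of a finite group $G$. For a class of groups which contains all groups of parabolic characteristic $p$, we prove that the fixed point set of an arbitrary $p$-subgroup $T$ is equivariantly homotopy equivalent to $\Dd(TC_G(T))$, and we identify the obstruction to this in a general finite group. For groups in the class, the vertices of the reduced Lefschetz module are noncentric radical subgroups, and every maximal noncentric radical subgroup occurs. For centralizers with components of Lie type we find all summands with a given vertex, which extends and corrects a theorem of Maginnis and Onofrei. For $p=2$ we list the nontrivial vertices for every sporadic simple group except the Lyons group, where the fixed point formula fails.
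\end{abstract}

\maketitle

\section{Introduction}

A finite group of Lie type in characteristic $p$ acts on its building, and the alternating sum of the augmented chain groups is, up to sign, the Steinberg module. The same sum can be formed for any finite group $G$ acting on a finite poset. It is an element of the Green ring, called the reduced Lefschetz module. For the poset of all nontrivial $p$-subgroups it is a virtual projective module \cite{qu,webb}. The poset $\Dd(G)$ of $p$-centric $p$-radical subgroups is closer to the geometries of the sporadic groups \cite{bs}, but its reduced Lefschetz module $\tL$ need not be projective. One then asks for the vertices and the blocks of its summands.

Sawabe \cite{sa} bounded the orders of the vertices. He also showed that a noncentric radical subgroup of largest order is a vertex, provided that a certain local Lefschetz module is nonzero; see \cite[Prop.~5.10]{mo}. Grizzard \cite{gri} computed Lefschetz characters for eight sporadic geometries. The work closest to ours is that of Maginnis and Onofrei \cite{mo1,mo2,mo}. Let $T$ be a $p$-subgroup, and put $C=TC_G(T)$ and $N=N_G(T)$. They assume that $G$ has parabolic characteristic $p$, that $C=O_p(C).H.K$ where $H$ again has parabolic characteristic $p$, and that the center of a Sylow subgroup of $G$ is suitably placed in $C$. They identify the fixed point set $\Dd(G)^T$ with $\Dd(H)$ \cite[Thm.~3.6]{mo}, and they give a criterion for $T$ to be a vertex when $H$ is a simple group of Lie type in characteristic $p$ \cite[Thm.~5.4]{mo}.

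Here we remove all the assumptions on $C$ and weaken the assumption on $G$. Call $G$ {\it uniform} if, for each $p$-centric subgroup $Q$, the $p$-elements of $N_G(Q)$ centralize $O_{p'}(C_G(Q))$. Groups of parabolic characteristic $p$ are uniform. So are the symmetric groups, the groups with abelian Sylow $p$-subgroups and, for $p=2$, all sporadic simple groups except $Ly$. Theorem \ref{fixed} shows that in a uniform group there is an $N$-homotopy equivalence
$$\Dd(G)^T\simeq \Dd(TC_G(T))\qquad\text{for every $p$-subgroup $T$.}$$
The theorem needs only the absence of certain pairs of $p$-subgroups, which we call obstructions. This weaker condition is also necessary if the formula is to hold, by way of the natural inclusions, in all groups between $C$ and $G$ (Proposition \ref{converse}). The formula is false in $Ly$, so it does not extend to all finite groups.

It follows that the summands of $\tL$ with vertex $T$ can be read off from the action of $N/T$ on $\Dd(C)$, and that every vertex is a noncentric radical subgroup (Theorem \ref{local}). Conversely, Theorem \ref{maximal} shows that every maximal noncentric radical subgroup of a uniform group is a vertex. In particular $\tL$ is projective only when all nontrivial radical subgroups are centric.

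Theorem \ref{lie} treats any number of components of Lie type in characteristic $p$. The answer depends only on the action of a quotient of $N$ on the Coxeter diagram. For one component it differs from \cite[Thm.~5.4]{mo}: when $p$ is $2$ or $3$, an odd symmetry of the diagram can produce vertices which that statement excludes. The Suzuki group is an example; see \ref{correction}.

As an application we determine the nontrivial vertices at $p=2$ for $25$ sporadic groups. We settle the questions about vertices of order $2$ and $3$ in $HN$, the Baby Monster $BM$ and the Monster $\MM$ that were left open in \cite{mo}. We also obtain for $\Dd(Fi_{23})$ the summand in a nonprincipal block predicted by Benson, Grizzard and Smith.

\medskip
Groups and their conjugacy classes are named as in the Atlas \cite{atlas}. Section 2 contains background on collections of $p$-subgroups and introduces uniform groups. Fixed point sets are treated in Section 3. Section 4 computes the projective part of the Lefschetz module of a product of buildings. The results on vertices are in Section 5 and the applications in Section 6.

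\section{Collections of p-subgroups and uniform groups}

\subsection*{Notation and quoted results}
Throughout, $G$ is a finite group and $p$ is a prime dividing $|G|$. A $p$-subgroup $Q$, possibly trivial, is {\it radical} if $Q=O_p(N_G(Q))$. It is {\it centric} if $Z(Q)$ is a Sylow $p$-subgroup of $C_G(Q)$, and then $C_G(Q)=Z(Q)\times O_{p'}(C_G(Q))$. Every $p$-overgroup of a centric subgroup is centric. A group $K$ has {\it characteristic} $p$ if $C_K(O_p(K))\le O_p(K)$, and $G$ has {\it parabolic characteristic} $p$ if each $p$-local subgroup of index prime to $p$ has characteristic $p$.

\begin{ntn}
We write $\Ss(G)$, $\Bb(G)$, $\Cc(G)$ and $\Dd(G)$ for the posets of nontrivial, nontrivial radical, centric, and centric radical $p$-subgroups. Whenever $T$ denotes a $p$-subgroup of $G$, we put
$$C=TC_G(T),\qquad N=N_G(T).$$
If $C\le K\le G$ and $T\le Q\le K$, then $C_K(Q)=C_G(Q)$. Thus $Q$ is centric in $K$ exactly when it is centric in $G$. We use this without comment.
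\end{ntn}

\begin{num}
A radical subgroup contains $O_p(G)$ and meets each normal subgroup in a radical subgroup of the latter. The radical subgroups of a direct product are the products of radical subgroups of the factors. Iterating $Q\mapsto O_p(N_G(Q))$ leads to the {\it radical closure} of $Q$, which is normalized by $N_G(Q)$. We often use that a $p'$-automorphism of a $p$-group is trivial if it is trivial on a normal subgroup and on the quotient.
\end{num}

The following tools are standard; see \cite{qu,tw}, and for (iv) also \cite{gr}.

\begin{thm}\label{tools}
Let a finite group $A$ act on finite posets $\Xx$ and $\Yy$.
\begin{enumerate}
\item[(i)] An $A$-map is an $A$-homotopy equivalence if and only if it is a homotopy equivalence on the fixed points of each subgroup of $A$.
\item[(ii)] If $F:\Xx\to\Xx$ is an $A$-map of posets with $F\le{\rm id}$ or $F\ge{\rm id}$, then $F(\Xx)\subseteq\Xx$ is an $A$-homotopy equivalence.
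\item[(iii)] An $A$-map of posets $\varphi:\Xx\to\Yy$ is an $A$-homotopy equivalence if $\varphi^{-1}(\Yy_{\ge y})$ is $A_y$-contractible for each $y\in\Yy$.
\item[(iv)] Let $A$ act on $G$ by automorphisms, and let $\Yy\subseteq\Xx$ be invariant sets of $p$-subgroups. If $\Xx$ is closed under $p$-overgroups and all its radical members lie in $\Yy$, then the inclusion is an $A$-homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{num}\label{standard}
By (iv), and by (ii) applied to $Q\mapsto QT$, the inclusions
$$\Dd(G)^T\subseteq\Cc(G)^T\supseteq\Cc(G)_{\ge T},\qquad \Dd(N)\subseteq\Cc(N)_{\ge T},\qquad \Dd(C)\subseteq\Cc(C)_{\ge T}$$
are $N$-homotopy equivalences. The map $Q\mapsto N_Q(T)/T$ is an $N$-homotopy equivalence from $\Ss(G)_{>T}$ to $\Ss(N/T)$.
\end{num}

We quote two known cases of Quillen's conjecture. Both depend on the classification of the finite simple groups. The first is used only in Proposition \ref{converse}, the second only in Theorem \ref{maximal}. The reduced Euler characteristic is denoted $\tchi$.

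\begin{thm}\label{quillen}
{\rm (i) (See \cite{diaz}.)} If $W$ is $p$-solvable and $O_p(W)=1$, then $\Ss(W)$ has nonzero reduced homology.

{\rm (ii) (Aschbacher and Kleidman \cite{ak}; see also \cite[\S6]{ps1}.)} If $K$ is a nonabelian simple group, then $\tchi(\Ss(K)^g)\ne0$ for some $g\in K$.
\end{thm}

\subsection*{Uniform groups}

\begin{dft}
The group $G$ is {\it uniform} (at $p$) if, for every centric subgroup $Q$, each $p$-element of $N_G(Q)$ centralizes $O_{p'}(C_G(Q))$.
\end{dft}

\begin{prop}\label{examples}
The group $G$ is uniform in each of the following cases.
\begin{enumerate}
\item[(i)] $G$ has parabolic characteristic $p$.
\item[(ii)] No nonprincipal $p$-block of $G$ has a centric defect group.
\item[(iii)] The Sylow $p$-subgroups of $G$ are abelian.
\item[(iv)] $G$ is a symmetric group.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be centric and put $O=O_{p'}(C_G(Q))$. In case (i), $Q$ contains the center of a Sylow $p$-subgroup, so $N_G(Q)$ has characteristic $p$ by \cite[2.11(iv)]{mo}, and $O=1$.

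If $O\ne1$, then $QC_G(Q)=Q\times O$ has a nonprincipal block with defect group $Q$. The induced block of $G$ is nonprincipal by Brauer's Third Main Theorem, and it has a defect group containing $Q$. So $O=1$ in case (ii) as well. In case (iii), $Q$ is a Sylow subgroup and contains all $p$-elements of $N_G(Q)$.

In case (iv), $C_G(Q)=S_f\times\prod_i Z_i\wr S_{m_i}$, where $f$ is the number of points fixed by $Q$ and the $Z_i$ are nontrivial $p$-groups. This group has a central Sylow $p$-subgroup. Hence all $m_i$ equal $1$, and either $O=1$, or $O=S_f$ with $f<p$. In the second case a $p$-element of $N_G(Q)$ fixes each of the $f$ points and so centralizes $O$.
\end{proof}

Uniformity will mostly be used through the next lemma. A related statement on centric radical subgroups and normal subsystems of fusion systems is in \cite[\S1]{aov}.

\begin{lem}\label{key}
Let $K\le G$, let $R$ be a radical subgroup of $K$, and let $X\le K$ be normalized by $N_K(R)$. Put $Y=N_X(R)$.
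\begin{enumerate}
\item[(i)] $O_p(Y)=R\cap X$, and $R$ is radical in $RX$.
\item[(ii)] Suppose that $R$ is centric in $G$ and that the $p'$-elements of $X$ centralize $R\cap X$. Then $Y$ has a normal $p$-complement. If moreover $G$ is uniform, then $R\cap X$ is a Sylow $p$-subgroup of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $Y$ and $N_{RX}(R)=RY$ are normal in $N_K(R)$, and $O_p(N_K(R))=R$. This gives (i).

Since $[R,Y]\le R\cap X$, a $p'$-element of $Y$ is trivial on $R/(R\cap X)$. Under the hypotheses of (ii) it is also trivial on $R\cap X$, so it centralizes $R$. Therefore $Y\cap O_{p'}(C_G(R))$ is a normal $p$-complement in $Y$. If $G$ is uniform, a Sylow $p$-subgroup of $Y$ centralizes this complement. It is then normal in $Y$, and equals $R\cap X$ by (i). Thus $R$ is a Sylow $p$-subgroup of $N_{RX}(R)$, hence of $RX$, and the last assertion follows.
\end{proof}

\section{Fixed point sets of arbitrary p-subgroups}

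In this section we compare $\Dd(G)^T$ with $\Dd(C)$. We begin by naming the configuration that can make them differ.

\begin{dft}
An {\it obstruction} in $G$ is a pair $(V,R)$ of $p$-subgroups such that $C_R(V)\le V\trianglelefteq R$, the group $R$ is centric, $V$ is not centric, and $R$ is radical in $RC_G(V)$.
\end{dft}

\begin{lem}\label{obstr}
{\rm (i)} A uniform group has no obstruction.

{\rm (ii)} Let $T$ be a $p$-subgroup of any finite group $G$, let $C\le K\le N$ and let $R\in\Dd(K)$. Then $V=R\cap C$ contains $T$, and either $V$ is centric or $(V,R)$ is an obstruction.
\end{lem}

\begin{proof}
(i) Given an obstruction $(V,R)$, apply Lemma \ref{key}(ii) with $X=C_G(V)$ and $K=RX$. It shows that $R\cap X=Z(V)$ is a Sylow $p$-subgroup of $C_G(V)$, a contradiction.

(ii) We have $T\le O_p(K)\le R$. So $T\le V$ and $C_G(V)\le C$, whence $C_R(V)\le V\trianglelefteq R$. Lemma \ref{key}(i), with $X=C_G(V)$, shows that $R$ is radical in $RC_G(V)$.
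\end{proof}

\begin{thm}\label{fixed}
Let $T$ be a $p$-subgroup of a finite group $G$. Assume that $G$ has no obstruction $(V,R)$ with $T\le V$, as is the case when $G$ is uniform. Then the inclusions
$$\Cc(C)_{\ge T}\subseteq\Cc(N)_{\ge T}\subseteq\Cc(G)_{\ge T}$$
are $N$-homotopy equivalences. Consequently $\Dd(G)^T$, $\Dd(N)$ and $\Dd(C)$ are $N$-homotopy equivalent.
\end{thm}

\begin{proof}
By \ref{standard} only the first assertion needs proof. We argue for all pairs $(G,T)$ at once, by induction on $|G|_p/|T|$. If $T$ is centric, the three posets are cones on $T$. So assume that $T$ is not centric.

\smallskip
{\it Step 1: The first inclusion is an $N$-homotopy equivalence.}
Let $\Yy$ consist of the $Q\in\Cc(N)_{\ge T}$ for which $Q\cap C$ is centric. It contains $\Dd(N)$ by Lemma \ref{obstr}(ii), so $\Yy\subseteq\Cc(N)_{\ge T}$ is an $N$-homotopy equivalence by Theorem \ref{tools}(iv). The map $Q\mapsto Q\cap C$ sends $\Yy$ onto $\Cc(C)_{\ge T}$, and Theorem \ref{tools}(ii) applies.

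\smallskip
{\it Step 2: If $Q$ is a $p$-subgroup with $T<Q\le N$, then $\Cc(N)_{\ge Q}\subseteq\Cc(G)_{\ge Q}$ is an $N_N(Q)$-homotopy equivalence.}
An obstruction $(V,R)$ in $N$ with $Q\le V$ would be an obstruction in $G$, because $C_N(V)=C_G(V)$. So the induction hypothesis applies to $(N,Q)$ as well as to $(G,Q)$. Since $C_N(Q)=C_G(Q)$, it shows that the same poset $\Cc(QC_G(Q))_{\ge Q}$ includes into both $\Cc(N)_{\ge Q}$ and $\Cc(G)_{\ge Q}$ by $N_N(Q)$-homotopy equivalences.

\smallskip
{\it Step 3: The second inclusion is an $N$-homotopy equivalence.}
Fix $A\le N$, and let $Q$ run through the $A$-invariant $p$-subgroups with $T<Q\le N$. The least term $P$ of a chain in $(\Cc(G)_{\ge T})^A$ contains $T$ properly, so $N_P(T)$ is one of these subgroups $Q$. Hence the order complex of $(\Cc(G)_{\ge T})^A$ is the union of the subcomplexes $(\Cc(G)_{\ge Q})^A$. Likewise that of $(\Cc(N)_{\ge T})^A$ is the union of the $(\Cc(N)_{\ge Q})^A$.

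In either cover, the intersection of the members indexed by $Q_1,\dots,Q_r$ is the member indexed by $\langle Q_1,\dots,Q_r\rangle$ if this is a $p$-group, and is empty otherwise. By Step 2 the inclusion is a homotopy equivalence on every such intersection. By the gluing lemma for homotopy equivalences it is a homotopy equivalence on the unions. As $A$ was arbitrary, Theorem \ref{tools}(i) finishes the proof.
\end{proof}

The hypothesis of the theorem is the right one in the following sense.

\begin{prop}\label{converse}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ has no obstruction.
\item[(b)] For every $p$-subgroup $T$ and every $K$ with $C\le K\le G$, the inclusion $\Dd(C)\subseteq\Cc(K)^T$ is a homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
If (a) holds, Theorem \ref{fixed} applies to $(K,T)$ and gives (b). Suppose that (a) fails. Choose an obstruction $(T,R)$ with $|T|$ maximal and, subject to this, with $|R|$ minimal. Put $K=RC$, let $\Yy$ consist of the $Q\in\Cc(K)_{\ge T}$ with $Q\cap C$ centric, and put $\Rr=\Dd(K)\setminus\Yy$. Then $R\in\Rr$, since $R\cap C=T$. As in Step 1 above, $\Dd(C)\subseteq\Yy$ and $\Yy\cup\Rr\subseteq\Cc(K)^T$ are homotopy equivalences. We show that $\Yy\subseteq\Yy\cup\Rr$ is not.

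If $R'\in\Rr$, then $(R'\cap C,R')$ is an obstruction by Lemma \ref{obstr}(ii). Our choices give $R'\cap C=T$ and $|R'|\ge|R|$. Since $|K:C|=|R:T|$, it follows that $|R'|=|R|$. Thus $\Rr$ is an antichain. Also $\Yy$ is closed under $p$-overgroups in $K$. Hence the quotient of the complex of $\Yy\cup\Rr$ by that of $\Yy$ is the wedge of the suspensions of the $\Yy_{>R'}$, for $R'\in\Rr$.

The poset $\Yy_{>R}$ contains all radical subgroups of $K$ which properly contain $R$. So it is homotopy equivalent to $\Ss(K)_{>R}$, and to $\Ss(W)$ where $W=N_K(R)/R$. Here $O_p(W)=1$, and $W$ has a normal $p$-complement by Lemma \ref{key}(ii) with $X=C_G(T)$. By Theorem \ref{quillen}(i) the wedge has nonzero reduced homology.
\end{proof}

In computations it is convenient to replace $C$ by a section of $N$.

\begin{thm}\label{section}
Let $G$ be uniform, let $T\le L\trianglelefteq N$ and put $H=L/T$. Assume that $O^p(L)\le C_G(T)$, and that $C_G(P)$ has a normal Sylow $p$-subgroup whenever $P/T\in\Dd(H)$. Then $\Dd(G)^T$ is $N$-homotopy equivalent to $\Dd(H)$.
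\end{thm}

\begin{proof}
Let $R\in\Dd(N)$ and $V=R\cap L$, so that $V/T$ is radical in $H$. Define $X$ by $X/T=C_H(V/T)$. The $p'$-elements of $X$ centralize $T$ and $V/T$. Hence they centralize $V$, which contains $R\cap X$. By Lemma \ref{key}(ii), $R\cap X$ is a Sylow $p$-subgroup of $X$, so $V/T$ is centric in $H$.

Thus $R\mapsto(R\cap L)/T$ is an $N$-map $\Dd(N)\to\Dd(H)$. The preimage of $\Dd(H)_{\ge P/T}$ is $\Dd(N)_{\ge P}$. By Theorem \ref{tools}(iv), and Theorem \ref{fixed} for the pair $(N,P)$, it is $N_N(P)$-homotopy equivalent to $\Dd(PC_G(P))$. The last poset is a point, as $PC_G(P)$ has a normal Sylow $p$-subgroup. Now apply Theorems \ref{tools}(iii) and \ref{fixed}.
\end{proof}

\begin{num}\label{lyons}
{\it The formula fails in the Lyons group.} Let $G=Ly$ and $p=2$. The centralizer of an involution $z$ is $2.A_{11}$. Let $T\cong Q_{16}$ be the preimage in it of $\langle(13)(24),(12)(56)\rangle$. Then $Z(T)=\langle z\rangle$, so $N\le 2.A_{11}$, and $N/T\cong S_5$ acts on the last five points. Lifts of two distinct commuting double transpositions commute exactly when the supports are disjoint. From this one finds that $C_G(T)=2.A_5$.

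If $Q/T\le N/T$ has order $2$, then up to conjugacy $Q$ is generated by $T$ and a lift of $(78)(9\,10)$ or of $(56)(78)$. Accordingly $C_G(Q)$ has order $4$ or $6$, and in both cases $Q$ is centric. Hence $\Cc(G)_{\ge T}=\Ss(G)_{>T}$, and $\Dd(G)^T$ is $N$-homotopy equivalent to $\Ss(S_5)$, for which $\tchi=-16$. On the other hand $\Dd(C)$ consists of five points.
\end{num}

\section{Lefschetz modules of products of buildings}

Let $k$ be an algebraically closed field of characteristic $p$. For a finite $G$-poset $\Delta$, let $\Delta_d$ be the set of chains with $d+1$ terms, and put
$$\tL_G(\Delta)=-k+\sum_{d\ge0}(-1)^d\,k\Delta_d$$
in the Green ring. A {\it summand} of a virtual module is an indecomposable module whose coefficient, or {\it multiplicity}, is nonzero. A {\it vertex} of a virtual module is a vertex of a summand. The summands of $\tL_G(\Delta)$ are $p$-permutation modules. Their canonical lifts give $\tL_G(\Delta)$ the ordinary character $g\mapsto\tchi(\Delta^g)$.

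We write $M(T)$ for the Brauer construction of $M$ at $T$. It carries $\tL_G(\Delta)$ to $\tL_{N/T}(\Delta^T)$. For the following facts see Brou\'e \cite{br}; their use for Lefschetz modules is due to Robinson \cite{rob}.

\begin{thm}\label{broue}
Let $M$ be an indecomposable $p$-permutation $kG$-module.
\begin{enumerate}
\item[(i)] $M(T)\ne0$ if and only if $T$ lies in a vertex of $M$. Each summand of $M(T)$ lies in a block of $kN$ which induces the block of $M$.
\item[(ii)] The map $M\mapsto M(T)$ is a bijection from the modules $M$ with vertex $T$ to the indecomposable projective $k[N/T]$-modules, and agrees with the Green correspondence. For such $M$, the multiplicity of $M$ in $\tL_G(\Delta)$ equals that of $M(T)$ in $\tL_{N/T}(\Delta^T)$.
\end{enumerate}
\end{thm}

\begin{num}\label{liefacts}
By a {\it group of Lie type} we mean $H=O^{p'}({\bf H}^F)$, where $\bf H$ is a simple algebraic group of adjoint type in characteristic $p$ and $F$ is a Steinberg endomorphism. This includes the nonsimple groups such as $L_2(2)$, $Sz(2)$, $Sp_4(2)$ and ${}^2F_4(2)$; we do not pass to their derived groups. The map $P\mapsto O_p(P)$ is an anti-isomorphism from the poset of proper parabolic subgroups onto $\Bb(H)$, so $\Bb(H)$ is the poset of simplices of the building. Each member of $\Bb(H)$ is centric, and its centralizer in ${\rm Aut}(H)$ is a $p$-group. See \cite[2.6.5 and \S3.1]{gls}; the solvable cases are immediate. The Steinberg module $\St$ is simple and projective, and occurs once in the permutation module on the cosets of a Borel subgroup.
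\end{num}

\begin{ntn}\label{diagram}
Let $H=H_1\times\dots\times H_n$, with $n\ge1$, be a product of groups of Lie type. Suppose that $H$ is normal in a finite group $\Gamma$ which permutes the factors, and put $A=\Gamma/H$. Fix a Sylow $p$-subgroup $U$ of $H$ and put $B=N_H(U)$, so that $A\cong N_\Gamma(U)/B$. Let $I_i$ be the set of nodes of the Coxeter diagram of the building of $H_i$. Then $A$ acts on the disjoint union $I$ of the $I_i$. Let $\Sigma_d$ be the set of chains $J_0\subsetneq\dots\subsetneq J_d=I$ in which $J_0$ meets every $I_i$, and define a virtual $kA$-module
$$\Lambda=\sum_{d\ge0}(-1)^d\,k\Sigma_d .$$
Let $e\in kH$ be the block idempotent of the Steinberg module $\St$ of $H$. It is central in $k\Gamma$, and $\tSt=e\,\ind_{N_\Gamma(U)}^\Gamma k$ restricts to $\St$. This is the extended Steinberg module of \cite{schmid}.
\end{ntn}

\begin{prop}\label{building}
We have $\Dd(H)=\Bb(H_1)\times\dots\times\Bb(H_n)$. The projective summands of $\tL_\Gamma(\Dd(H))$ are the modules $\tSt\otimes P$, where $P$ is a projective summand of the virtual $kA$-module $\Lambda$, and the multiplicities agree.
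\end{prop}

\begin{proof}
A radical subgroup of $H$ is a product of radical subgroups of the $H_i$, and it is centric exactly when no factor is trivial. This gives the first statement. It also identifies $\Dd(H)_{\le U}$ with the poset of subsets of $I$ that meet every $I_i$.

The stabilizer in $H$ of a chain in $\Dd(H)$ is the normalizer of its largest term. This is a parabolic subgroup, and it is conjugate to $B$ exactly when that term is a Sylow subgroup. By the Bruhat decomposition, $U$ has one regular orbit on $H/B$, and none on the cosets of a larger parabolic subgroup. Hence $\St$ is the only projective summand of $\ind_B^Hk$, and the permutation modules for larger parabolic subgroups, including $k$, have no projective summand. It follows that $(1-e)\tL_\Gamma(\Dd(H))$ has no projective summand, and that only chains ending in a Sylow subgroup contribute to $e\tL_\Gamma(\Dd(H))$.

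In degree $d$ these chains span $\ind_{N_\Gamma(U)}^\Gamma k\Sigma_d\cong(\ind_{N_\Gamma(U)}^\Gamma k)\otimes k\Sigma_d$, where $H$ acts trivially on the second factor. Therefore
$$e\tL_\Gamma(\Dd(H))=\tSt\otimes\Lambda .$$
Since $kHe={\rm End}_k(\St)$, the functor $\tSt\otimes-$ is an equivalence from $kA$-modules to $k\Gamma e$-modules, with inverse ${\rm Hom}_{kH}(\tSt,-)$. The result follows.
\end{proof}

\begin{lem}\label{lambda}
{\rm (i)} If $A$ is a $p'$-group, then $\Lambda$ is, up to sign, a module of dimension one.

{\rm (ii)} Let $n=1$ and let $p$ divide $|A|$. Then $\Lambda$ has a projective summand if and only if the kernel of $A$ on $I$ is a $p'$-group and some element of $A$ is an odd permutation of $I$. In that case either $p=2$ and there is one projective summand, or $p=3$, the diagram is $D_4$, and there are two. All multiplicities are $\pm1$.
\end{lem}

\begin{proof}
The sets $\Sigma_d$ are the simplices of the barycentric subdivision of a product of simplices which do not lie in its boundary. A ball has one-dimensional homology relative to its boundary, and (i) follows by semisimplicity.

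In (ii) the kernel acts trivially on each summand, so we may assume that it is a $p'$-group. Factoring it out does not affect projectivity. Then $A$ is a nontrivial group of symmetries of a connected spherical Coxeter diagram, so it is $C_2$, or it is $C_3$ or $S_3$ and the diagram is $D_4$.

Consider $\sum(-1)^d\Sigma_d$ in the Burnside ring of $A$. If a subgroup has $m$ orbits on $I$, its fixed points form an $(m-1)$-simplex, and so the mark at this subgroup is $(-1)^{m-1}$. Put $\epsilon=(-1)^{|I|-1}$. Comparison of marks gives
$$\epsilon\Lambda=\begin{cases}k&\text{if all elements of $A$ are even permutations,}\\ kC_2-k&\text{if $A=C_2$ has an odd generator,}\\ k-2\,\ind_{C_2}^{S_3}k+kS_3&\text{if $A=S_3$.}\end{cases}$$
The module $k$ is not projective. Writing $P(-)$ for projective covers, the last expression is $P(k)-k$ if $p=2$, and $k-P(k)+P({\rm sgn})$ if $p=3$. This proves (ii).
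\end{proof}

\section{The vertices of the reduced Lefschetz module}

From now on $\tL=\tL_G(\Dd(G))$. The first two theorems make no assumption on the structure of centralizers.

\begin{thm}\label{local}
Let $G$ be uniform, or more generally have no obstruction, and let $T$ be any $p$-subgroup of $G$.
\begin{enumerate}
\item[(i)] The summands of $\tL$ with vertex $T$ are the Green correspondents of the projective summands of $\tL_{N/T}(\Dd(C))$, with the same multiplicities.
\item[(ii)] If $T$ is a vertex of $\tL$, then $T$ is radical and not centric, and $C_{N/T}(C/T)$ is a $p'$-group.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) combines Theorems \ref{fixed} and \ref{broue}. Let $T$ be a vertex. It is not centric, since otherwise $\Dd(C)=\{T\}$. By (i) the kernel of $N/T$ on $\Dd(C)$ acts trivially on a nonzero projective module, so it is a $p'$-group. This kernel contains $C_{N/T}(C/T)$. It also contains $O_p(N)/T$, because $[O_p(N),R]\le O_p(N)\cap C\le O_p(C)\le R$ for each $R\in\Dd(C)$.
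\end{proof}

\begin{thm}\label{maximal}
Let $G$ be uniform. With respect to inclusion, the maximal vertices of $\tL$ are exactly the maximal noncentric radical subgroups of $G$. In particular, $\tL$ is virtual projective if and only if $\Dd(G)=\Bb(G)$, and $\tL=0$ if and only if $O_p(G)$ is centric.
\end{thm}

\begin{proof}
By Theorem \ref{local} it suffices to show that each noncentric radical subgroup $V$ lies in a vertex. Since $VC_G(V)\trianglelefteq N_G(V)$, we have $V=O_p(VC_G(V))$. Choose $T\ge V$ maximal among the noncentric $p$-subgroups with $T=O_p(TC_G(T))$, and put $W=C/T$. Then $p$ divides $|W|$ and $O_p(W)=1$.

A radical subgroup $R>T$ of $C$ satisfies $R=O_p(RC_G(R))$, so it is centric by the choice of $T$. Hence $\Dd(C)\cong\Bb(W)\simeq\Ss(W)$. By Theorems \ref{fixed} and \ref{broue}(i), it is enough to find $g\in W$ with $\tchi(\Ss(W)^g)\ne0$.

\smallskip
{\it Case 1: $W$ has a component of order divisible by $p$.}
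Let $E=X/T$ be the product of all such components. The $p'$-elements of $C$ centralize $T$. If some $R\in\Dd(C)$ had $R\cap X=T$, then $T$ would be a Sylow $p$-subgroup of $X$ by Lemma \ref{key}(ii), which is false. So every member of $\Bb(W)$ meets $E$ nontrivially. By Theorem \ref{tools}(iv) and (ii), applied to the $p$-subgroups meeting $E$ nontrivially and the map $Q\mapsto Q\cap E$, the posets $\Ss(W)$ and $\Ss(E)$ are equivariantly homotopy equivalent.

Now $Z(E)$ is a $p'$-group and $E/Z(E)=K_1\times\dots\times K_r$ with the $K_i$ simple. Thus $\Ss(E)$ is equivariantly homotopy equivalent to the join of the $\Ss(K_i)$ \cite[Prop.~2.6]{qu}. The reduced Euler characteristic of a join is, up to sign, the product of those of its factors. So Theorem \ref{quillen}(ii) provides $g$.

\smallskip
{\it Case 2: $W$ has no such component.}
Then $O=O_{p'}(W)$ contains $F^*(W)$, so $C_W(O)\le O$. Suppose that $E\le W$ is elementary abelian of order $p^2$, and let $1\ne x\in E$. For any $p$-subgroup $Q$ of $W$, the groups $C_O(Q)$ and $O_p(N_W(Q))$ are normal in $N_W(Q)$ and of coprime orders, so they commute. Hence $C_O(x)$ centralizes the radical closure $R/T$ of $\langle x\rangle$ in $W$.

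The group $R$ is centric. An element of $C_O(x)$ lifts to a $p'$-element of $C$, which centralizes $T$ and $R/T$ and so lies in $O_{p'}(C_G(R))$. Since $E$ normalizes $R/T$, uniformity shows that $E$ centralizes $C_O(x)$. By coprime action the subgroups $C_O(x)$, for $1\ne x\in E$, generate $O$. So $E\le C_W(O)$, a contradiction.

Thus $W$ has $p$-rank one, and $\Ss(W)$ is homotopy equivalent to the discrete set of subgroups of order $p$. This set has more than one element because $O_p(W)=1$, and we take $g=1$.
\end{proof}

\begin{thm}\label{lie}
Let $G$ be uniform, let $T$ be a $p$-subgroup, and let $T\le L\trianglelefteq N$. Assume:
\begin{enumerate}
\item[(L1)] $H=L/T$ is a direct product of $n\ge1$ groups of Lie type, permuted by $N$;
\item[(L2)] $O^p(L)\le C_G(T)$ and $C_{C/T}(H)=1$.
\end{enumerate}
Use Notation \ref{diagram} with $\Gamma=N/T$ and $A=N/L$. Then the following hold.
\begin{enumerate}
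\item[(i)] $\Dd(G)^T$ is $N$-homotopy equivalent to the cartesian product of the buildings of the factors of $H$.
\item[(ii)] The summands of $\tL$ with vertex $T$ are the Green correspondents of the modules $\tSt\otimes P$, with $P$ a projective summand of $\Lambda$, and the multiplicities agree. They all lie in nonprincipal blocks.
\item[(iii)] If $A$ is a $p'$-group, there is exactly one such summand. It has multiplicity $\pm1$, and its block has defect group $T$.
\item[(iv)] Let $n=1$ and let $p$ divide $|A|$. Then $T$ is a vertex if and only if the kernel of $A$ on the diagram is a $p'$-group and some element of $A$ is an odd permutation of the nodes. In that case $p=2$ and there is one summand with vertex $T$, or $p=3$, the diagram is $D_4$, and there are two.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q/T\in\Dd(H)$, and let $x$ be a $p'$-element of $C_G(Q)$. For each $i$, it centralizes a member of $\Bb(H_i)$. So it normalizes $H_i$, and then centralizes $H_i$ by \ref{liefacts}. By (L2), $x=1$. Thus $C_G(Q)$ is a $p$-group and Theorem \ref{section} applies. Together with Theorem \ref{broue}, Proposition \ref{building} and Lemma \ref{lambda}, it gives every assertion except those about blocks.

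Since $L/C_L(T)$ is a $p$-group, inflation matches the blocks of $kH$ bijectively with those of $kL$, and defect groups correspond by taking preimages \cite[Thm.~9.10]{nav}. So $\St$ lies in a nonprincipal block $b$ of $kL$ with defect group $T$. The block of $kN$ containing $\tSt\otimes P$ covers $b$. It is therefore nonprincipal, and it has defect group $T$ if $A$ is a $p'$-group. Brauer's Third and First Main Theorems transfer these properties to the induced block of $kG$, which contains the Green correspondent.
\end{proof}

\begin{num}\label{correction}
Suppose that $F^*(C)/O_p(C)$ is a nontrivial product of simple groups of Lie type. If $T\ne O_p(C)$, then $T$ is not a vertex by Theorem \ref{local}. If $T=O_p(C)$, then $L=F^*(C)=TE(C)$ satisfies (L1) and (L2). Indeed, an element of $C_G(T)$ which centralizes $L/T$ centralizes $E(C)$ by the three subgroups lemma, and so lies in $Z(L)\le T$. Thus Theorems \ref{local} and \ref{lie} cover the situation of \cite[Thm.~5.4]{mo}.

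That theorem asserts that $T$ is never a vertex when $p$ divides $|A|$, so it needs the exceptions in (iv). Its proof infers that the virtual module $\tL_N(\Dd(H))$ is irreducible up to sign from the same property of its restriction to $H$. To see the difficulty directly, take $G=Suz$, $p=2$ and $T=2^2$ with $N=(A_4\times L_3(4)){:}2$. The building of $L_3(4)$ has $\tchi=-64$. A graph-field involution fixes nine points, so its fixed set has $\tchi=8$. These are the dimensions of a virtual module and of one of its Brauer constructions. They have opposite signs, so neither the virtual module nor its negative is a module.

In the same way, the uniqueness of the nonprojective summand stated in \cite[Props.~6.1 and 6.7]{mo} fails for $HS$ and $Suz$ at $p=2$, and for $Fi_{24}'$ at $p=3$. In the last case $N=(3\times O_8^+(3){:}3){:}2$ induces $S_3$ on the diagram and gives two summands with vertex of order $3$.
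\end{num}

\begin{num}
Theorem \ref{lie} is false without uniformity. In \ref{lyons} conditions (L1) and (L2) hold with $H=L_2(4)$ and $A=C_2$, and there is only one node. Yet $T$ is a vertex, because $\tL_{S_5}(\Ss(S_5))$ is virtual projective and nonzero.

We do not know whether Theorem \ref{maximal} holds for all finite groups. If it does, then $\tL_Y(\Ss(Y))\ne0$ whenever $O_p(Y)=1$. This is the Lefschetz module form of Quillen's conjecture \cite{ps2}, which to our knowledge is open; a proof of the weaker homological form is announced in \cite{oai}.

To see the implication, let $p$ divide $|Y|$, and let the additive group $\mathbb F_p[Y]$ act nontrivially, through the augmentation, on a group $C_q$ of prime order $q\equiv1\pmod p$. Form $G=(C_q{:}\mathbb F_p[Y]){:}Y$, with $Y$ centralizing $C_q$. Then $O_p(G)$ is the augmentation ideal $V$, which is not centric, and $G/V=(C_q{:}C_p)\times Y$. The fixed vectors in $\mathbb F_p[Y]$ of a nontrivial $p$-element of $Y$ lie in $V$, so every $p$-subgroup properly containing $V$ is centric. Hence $\tL=\pm\tL_{C_q:C_p}(\Ss(C_q{:}C_p))\otimes\tL_Y(\Ss(Y))$.
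\end{num}

\section{Applications to the sporadic simple groups}

We take as known the radical subgroups of the sporadic groups and their normalizers; see \cite{ky,y02,y05a,y05b}, the references in \cite[Ch.~7]{bs}, and \cite[\S6]{mo}. Characters are taken from \cite{atlas} and the nonprincipal $2$-blocks from \cite{lan}. For the group $H$ under discussion, $\lambda(g)=\tchi(\Dd(H)^g)$ is the Lefschetz character and $g_r$ is an element of order $r$.

\subsection*{The prime 2}
In $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_3$, $J_4$, $Co_2$ and $Th$ every nontrivial radical $2$-subgroup is centric. For the other sporadic groups except $Ly$, Table 6.1 lists the pairs $(T,N/T)$ with $T$ a nontrivial noncentric radical $2$-subgroup, up to conjugacy.

\begin{thm}\label{sporadic}
Let $p=2$ and let $G$ be a sporadic simple group other than $Ly$.
\begin{enumerate}
\item[(i)] $G$ is uniform, and the nontrivial vertices of $\tL$ are exactly the subgroups in columns {\rm (a)}, {\rm (b)} and {\rm (c)} of Table $6.1$.
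\item[(ii)] A subgroup in column {\rm (a)} or {\rm (b)} is the vertex of exactly one summand, which lies in a nonprincipal block. In column {\rm (a)} the vertex is a defect group of that block.
\item[(iii)] For $G=Fi_{23}$, $Fi_{24}'$, $HN$ and $\MM$, the subgroup of order $2$ in column {\rm (c)} is the vertex of a summand in the principal block.
\end{enumerate}
\end{thm}

We do not determine the number of summands whose vertex is in column (c). Their existence rests on the next lemma.

\begin{lem}\label{principal}
For $p=2$ and $H=Fi_{22}$, $HS$ or $BM$, the virtual module $\tL_H(\Dd(H))$ has a summand in the principal block.
\end{lem}

\begin{proof}
For $Fi_{22}$ this is \cite[Prop.~5.1(a)]{mo2}. In the other cases we give a linear relation which holds for all irreducible characters outside the principal block and fails for $\lambda$.

Let $H=HS$. The characters outside the principal block have degrees $896$, $896$, $1408$, $3200$. Their values at $g_7$ are $0,0,1,1$, and at $g_{11}$ they are $(-1\pm\sqrt{-11})/2,\,0,\,-1$. So each of them satisfies
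$$\chi(1)=1408\,\chi(g_7)-896\,\bigl(\chi(g_{11})+\chi(g_{11}^{-1})\bigr).$$
No $2$-local subgroup contains $g_{11}$, so $\lambda(g_{11})=\lambda(g_{11}^{-1})=-1$. The members of $\Dd(H)$ fixed by $g_7$ are conjugates of $4^3$, whose normalizer is $4^3{:}L_3(2)$. There are $|7{:}6|/|7{:}3|=2$ of them, so $\lambda(g_7)=1$. The relation would give $\lambda(1)=3200$. But a Sylow $5$-subgroup has no fixed point on $\Dd(H)$, so $\lambda(1)\equiv-1\pmod5$.

Let $H=BM$. There is one nonprincipal block, and its character degrees are $2^{38}m$ with $m=9614$, $33511$ (twice) and $43125$ (twice); see also \cite[Thm.~5.8]{mac}. The characters with $m=33511=23\cdot31\cdot47$ vanish at $g_{31}$ and $g_{47}$. The other degrees are congruent to $1$ modulo $31$ and to $-1$ modulo $47$. Since $g_{31}$ and $g_{47}$ generate self-centralizing Sylow subgroups, these residues are the character values. So all five characters satisfy
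$$\chi(g_{31})+\chi(g_{47})=0 .$$
No $2$-local subgroup contains $g_{47}$, so $\lambda(g_{47})=-1$. The members of $\Dd(H)$ fixed by $g_{31}$ are conjugate, with normalizer $[2^{30}].L_5(2)$. There are $|31{:}15|/|31{:}5|=3$ of them. Thus $\lambda(g_{31})=2$ and the relation fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sporadic}]
Apart from $J_1$, $McL$, $O'N$, $Co_3$ and $Fi_{23}$, the groups have parabolic characteristic $2$. The group $J_1$ has abelian Sylow $2$-subgroups. In the other four, the defect groups of nonprincipal blocks are radical subgroups of order at most $8$, and no centric radical subgroup is so small. So $G$ is uniform by Proposition \ref{examples}. By Theorem \ref{local} every nontrivial vertex occurs in the table.

In columns (a) and (b), Theorem \ref{lie} applies with $H$ the displayed group of Lie type. In (a) the group $A$ has odd order. In (b) it has twice odd order, and its involutions transpose exactly one pair of nodes. This proves (ii).

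Consider column (d). Where $N/T$ is shown with a direct factor $S_3$, this factor meets $C/T$ trivially and so centralizes it. Then $T$ is not a vertex by Theorem \ref{local}(ii). In the remaining entries Theorem \ref{lie}(iv) applies, and $A$ contains no odd permutation: it transposes two pairs of nodes for $F_4(2).2$, and fixes every node otherwise. (In $He$ the involutions of $A$ come from field automorphisms of $L_3(4)$.) So these subgroups are not vertices either.

In column (c), let $H=L/T$ be the displayed sporadic group. It has parabolic characteristic $2$, and $|N:L|\le2$. Hence $C_G(P)$ is a $2$-group for each $P/T\in\Dd(H)$, and Theorem \ref{section} gives $\Dd(G)^T\simeq\Dd(H)$. For $G=Co_3$, the Lefschetz module of $H=M_{12}$ has a projective summand \cite[Prop.~2.12]{mo1}, so $T$ is a vertex.

For the other four groups, the principal block of $kN$ is the only block covering the principal block of $kL$. By Lemma \ref{principal}, $\tL_N(\Dd(H))$ therefore has a summand in the principal block. By Theorem \ref{broue}(i) and Brauer's Third Main Theorem, $\tL$ has a summand in the principal block with a vertex containing $T$. Every vertex of order greater than $2$ is in column (a) or (b), so (ii) shows that this vertex is $T$.
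\end{proof}

\begin{num}
Benson and Smith \cite[p.~164]{bs} and Grizzard \cite{gri} predicted that each of the fifteen sporadic $2$-local geometries not equivalent to $\Ss(G)$ has a nonprojective Lefschetz summand in a nonprincipal block. Fourteen cases are covered by \cite{gri} and \cite{mo}. The remaining group is $Fi_{23}$, whose geometry is identified with $\Dd(G)$ in \cite[(5.11.3)]{bs}. Column (a) gives the predicted summand for $\Dd(Fi_{23})$, with vertex and defect group $D_8$.

Our results concern $\Dd(G)$ itself. For the geometry of $O'N$, Grizzard finds a nonprojective part in the principal block, as reported in \cite[\S6]{mo}. By Theorem \ref{sporadic} the complex in that computation cannot be equivariantly homotopy equivalent to $\Dd(O'N)$, although $O'N$ also appears in the list just cited.

The prediction does not extend to all groups of parabolic characteristic $2$. The group $M_{24}\wr C_2$ has only one $2$-block. An involution exchanging the factors generates a noncentric radical subgroup, so $\tL$ is not projective by Theorem \ref{maximal}.
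\end{num}

\subsection*{The prime 3}
The proof of \cite[Prop.~6.7]{mo} leaves undecided whether vertices of order $3$ occur for $HN$, $BM$ and $\MM$. They do in every case.

\begin{prop}
Let $p=3$. Let $T$ be generated by an element of class $3A$ in $G=HN$, $BM$ or $\MM$, or of class $3C$ in $G=\MM$. Then $T$ is a vertex of $\tL$.
\end{prop}

\begin{proof}
The group $N/T$ has a normal subgroup $H=L/T$ of index prime to $3$, equal to $A_9$, $Fi_{22}$, $Fi_{24}'$ or $Th$ respectively, and $T\le Z(L)$. Both $G$ and $H$ have parabolic characteristic $3$. Preimages of members of $\Dd(H)$ are centric in $G$, so Theorem \ref{section} applies. Since $|N:L|$ is prime to $3$, it suffices to show that $\tL_H(\Dd(H))$ has a projective summand. Suppose that it has none.

Theorem \ref{lie} applies to each nontrivial noncentric radical subgroup of $H$. For $A_9$, $Fi_{22}$ and $Th$ there is one class of these. The groups of Lie type are $L_2(9)$, $U_4(3)$ and $G_2(3)$, and $A$ is a $3'$-group. So there is a single nonprojective summand, and its block has defect one. For $Fi'_{24}$ there are two classes, with groups $O_8^+(3)$ and $G_2(3)$. Their summands lie in the unique nonprincipal block of positive defect. In every case, then, $\lambda$ is a combination of the characters in one nonprincipal block of positive defect.

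For $A_9$ the single summand has multiplicity $+1$, since $L_2(9)$ has rank one and $\Lambda=k$. But $\Dd(A_9)$ is a graph with $280+840+1120$ vertices and $4480$ edges, so $\lambda(1)=-2241$, a contradiction.

For the other groups the character degrees in the possible blocks are as follows.
$$\begin{array}{ll}
Fi_{22}:& 3^8\cdot11\cdot\{5,8,13\}\quad\text{or}\quad 3^8\cdot13\cdot\{10,22,32\},\\
Fi_{24}':& 3^{14}\cdot23\cdot\{493,1078,1421,1496\},\\
Th:& 3^9\cdot31\cdot\{8,125,133\}.
\end{array}$$
These characters have defect zero for $r=11$, $13$, $23$ and $31$ respectively, so $\lambda(g_r)=0$. For $r\ne13$, no $3$-local subgroup of $H$ contains $g_r$, and $\lambda(g_r)=-1$. For $r=13$, each member of $\Dd(Fi_{22})$ fixed by $g_{13}$ has normalizer $3^{3+3}{:}L_3(3)$. These members form a discrete set on which $N_H(\langle g_{13}\rangle)=13{:}6$ has orbits of length $2$, so $\lambda(g_{13})$ is odd. Each case is a contradiction.
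\end{proof}

\begin{center}
{\scriptsize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|l|l|}
\hline
$G$ & (a) $|A|$ odd & (b) odd diagram symmetry & (c) $H$ sporadic & (d) not a vertex\\
\hline\hline
$J_1$ & $(2,\,L_2(4))$ & & & \\ \hline
$J_2$ & $(2^2,\,3\times L_2(4))$ & & & \\ \hline
$Ru$ & $(2^2,\,Sz(8).3)$ & & & \\ \hline
$McL$ & $(2,\,L_4(2))$ & & & \\ \hline
$Fi_{22}$ & $(2,\,U_6(2))$ & & & \\ \hline
$M_{12}$ & $(2^2,\,3\times L_2(2))$ & & & $(2,\,L_2(4).2)$\\ \hline
$He$ & $(D_8,\,L_3(2))$ & & & $(2^2,\,L_3(4).S_3)$\\
 & & & & $(2^2,\,S_3\times L_3(2))$\\ \hline
$Co_1$ & $(D_8,\,G_2(2))$ & & & $(2^2,\,(3\times G_2(4)).2)$\\
 & & & & $(2^2,\,S_3\times G_2(2))$\\ \hline
$BM$ & $(D_8,\,{}^2F_4(2))$ & & & $(2,\,{}^2E_6(2).2)$\\
 & & & & $(2^2,\,F_4(2).2)$\\
 & & & & $(2^2,\,S_3\times{}^2F_4(2))$\\ \hline
$HS$ & $(2^2,\,3\times Sz(2))$ & $(2,\,Sp_4(2).2)$ & & \\ \hline
$Suz$ & $(D_8,\,U_3(2))$ & $(2^2,\,(3\times L_3(4)).2)$ & & $(2^2,\,S_3\times U_3(2))$\\ \hline
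$O'N$ & $(D_8,\,U_3(2))$ & $(4,\,L_3(4).2)$ & & $(2^2,\,S_3\times3^2{:}4)$\\ \hline
$Co_3$ & $(2,\,Sp_6(2))$ & & $(2,\,M_{12})$ & $(2^2,\,3\times L_2(4).2)$\\
 & $(2^3,\,7{:}3\times L_2(2))$ & & & \\ \hline
$Fi_{23}$ & $(D_8,\,Sp_6(2))$ & & $(2,\,Fi_{22})$ & $(2^2,\,U_6(2).2)$\\
 & & & & $(2^2,\,S_3\times Sp_6(2))$\\ \hline
$Fi_{24}'$ & $(D_8,\,Sp_6(2))$ & $(2^2,\,(3\times O_8^+(2).3).2)$ & $(2,\,Fi_{22}.2)$ & $(2^2,\,U_6(2).S_3)$\\ \hline
$HN$ & $(SD_{16},\,Sz(2))$ & $(2^2,\,(3\times L_4(2)).2)$ & $(2,\,HS.2)$ & $(Q_8,\,S_3\times Sz(2))$\\
 & & $(D_8,\,Sp_4(2).2)$ & & \\ \hline
$\MM$ & $(SD_{16},\,{}^2F_4(2))$ & & $(2,\,BM)$ & $(2^2,\,{}^2E_6(2).S_3)$\\
 & & & & $(D_8,\,F_4(2).2)$\\
 & & & & $(Q_8,\,S_3\times{}^2F_4(2))$\\ \hline
\end{tabular}}

\vspace*{.3cm}
{\it Table 6.1: The pairs $(T,N_G(T)/T)$ for nontrivial noncentric radical $2$-subgroups $T$}
\end{center}

\end{document}
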